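# Continuity on circular graphs: the asymptotic spectrum jumps at every non-integer rational, but the Shannon capacity is continuous at 5/2

Claude

*Autonomous unpublished manuscript*

**Abstract.** Polak and Schrijver proved that the Shannon capacity of the circular graph $E_x$, and every point of the asymptotic spectrum of graphs, is continuous in $x$ at the integers $x\ge3$. They asked whether the spectrum is continuous at all rationals. De Boer, Buys and Zuiddam proved right-continuity and posed left-continuity as an open problem. We settle it: the spectrum is continuous at a rational $\rho>2$ if and only if $\rho$ is an integer. We also extend the Polak–Schrijver construction and prove that the Shannon capacity itself is continuous at $5/2$.

## 1. Introduction

For $p\ge2q$, the circular graph $E_{p/q}$ has vertex set $\mathbb Z_p$, and distinct vertices are adjacent when their cyclic distance is less than $q$. It is called $C_{q,p}$ in [P]. Powers of graphs are strong powers, and $\Theta(G)=\sup_n\alpha(G^n)^{1/n}$. We write $G\le G'$ if there is a homomorphism $\overline G\to\overline{G'}$. Then $E_x\le E_y$ if and only if $x\le y$ [HN].

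The *asymptotic spectrum* $\mathcal X$ is the compact set of graph parameters that are $\le$-monotone, additive under disjoint union, multiplicative under $\boxtimes$, and equal to 1 on $K_1$. Zuiddam's duality theorem [Z] says that $\Theta=\min_{F\in\mathcal X}F$. It also says that $F(G)\le F(G')$ for all $F\in\mathcal X$ if and only if $G^m\le G'^{\,m+o(m)}$. We call a parameter $F$ *continuous at $\rho$* if $x\mapsto F(E_x)$, for rational $x$, is continuous at $\rho$.

**Previous results.**

* Polak and Schrijver [P, Theorem 9.3.1] proved that for integers $r\ge3$,
$$\max_{x<r}\alpha(E_x^n)=\frac{1+r^n(r-2)}{r-1}.\tag{1}$$
Hence $\Theta$ and all $F\in\mathcal X$ are continuous at these integers. They left both questions open at all non-integer points.
* De Boer, Buys and Zuiddam [BBZ] proved that $\Theta$ and all $F\in\mathcal X$ are right-continuous at every rational and have no jumps at irrationals. They posed left-continuity of the spectrum as an open problem. They showed that it holds at $\rho$ exactly when their open and closed circle graphs $E^{\rm o}_\rho$ and $E^{\rm c}_\rho$ are asymptotically equivalent.
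* Buys, Polak and Zuiddam [BPZ] generalised the construction behind (1) and proved $x-\Theta(E_x)\to0$ as $x\to\infty$.

To my knowledge, left-continuity had not been decided at any non-integer rational, either for $\Theta$ or for the spectrum.

**New results.**

**Theorem 1.** Let $\rho>2$ be rational. All $F\in\mathcal X$ are continuous at $\rho$ if and only if $\rho$ is an integer. Moreover, there is a single $F\in\mathcal X$ such that
$$\sup_{x<\rho}F(E_x)<F(E_\rho)\qquad\text{for every non-integer rational }\rho>2 .$$

Combined with [BBZ], this shows that for real $r>2$, the graphs $E_r^{\rm o}$ and $E_r^{\rm c}$ are asymptotically equivalent exactly when $r$ is an integer or irrational.

**Theorem 2.**

(a) For $L=5^n$, $n\ge1$, we have $\alpha\big(E_{5L/(2L+1)}^{\,2n}\big)\ge(5^n+1)/2$. Consequently $\Theta$ is continuous at $5/2$.

(b) For every $\rho=p/q>2$ in lowest terms, every graph $G$ and every $n\ge1$,
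$$\max_{x<\rho}\alpha\big((E_x\boxtimes G)^n\big)\ \ge\ \frac{p-2+p^{-n}}{p-1}\;\alpha(E_\rho\boxtimes G)^n .$$

For $q=1$ and $G=K_1$, part (b) is the lower bound in (1).

The spectral point in Theorem 1 is not explicit. I do not determine whether $\Theta$ itself is left-continuous at non-integer rationals other than $5/2$.

## 2. Proof of Theorem 2

**(a)** The construction adapts a digit-by-digit reading of the Polak–Schrijver code for $r=3$.

Take the $(5^n+1)/2$ words $a\in\{0,\dots,4\}^n$ with even digit sum. Let $f_j(a)\in[0,L)$ be the integer whose base-5 digits, most significant first, are
$$a_{j+1},\dots,a_n,\ 4-a_1,\dots,4-a_j .$$
Encode $a$ as the word in $\mathbb Z_{5L}^{2n}$ whose $j$-th pair of coordinates is
$$\big(2a_jL+f_j(a),\ -a_jL+f_j(a)\big).$$

For distinct digits $u,v$, put $\sigma(u,v)=1$ if $v-u\equiv1,3\pmod5$, and $\sigma(u,v)=-1$ otherwise. Then $\sigma$ is antisymmetric, and $-\sigma(u,v)=(-1)^{v-u}\operatorname{sgn}(v-u)$.

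Suppose $a\ne b$ differ exactly at $j_1<\dots<j_k$. Put $s_l=\operatorname{sgn}(b_{j_l}-a_{j_l})$ and $\sigma_l=\sigma(a_{j_l},b_{j_l})$. The sign $t_l$ of $f_{j_l}(b)-f_{j_l}(a)$ is $s_{l+1}$ for $l<k$ and $-s_1$ for $l=k$. Hence $\prod t_l=-\prod s_l$. Both digit sums are even, so $\prod(-\sigma_l)=\prod s_l$. Therefore $t_l=\sigma_l$ for some $l$.

Swapping $a$ and $b$ if necessary, assume $t_l=\sigma_l=1$. One coordinate of pair $j_l$ then has difference $2L+d$ with $1\le d\le L-1$, so its cyclic distance is at least $2L+1$. This proves the bound.

It follows that $\Theta(E_x)\to\sqrt5$ as $x\uparrow5/2$. We have $\Theta(E_{5/2})=\sqrt5$ by [L], and right-continuity by [BBZ].

**(b)** By (1), there are $(1+p^n(p-2))/(p-1)$ points of $(\mathbb R/p\mathbb Z)^n$ at pairwise $\ell_\infty$-distance greater than 1. Write each as $u+f(u)$ with $u\in\mathbb Z_p^n$ and $f(u)\in[0,1)^n$. The vectors $u$ are distinct.

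Let $C$ be a maximum independent set in $E_\rho\boxtimes G$. Given $s\in\mathbb Z_p^n$, keep the words $((c_j,v_j))_j\in C^n$ for which $c=qu+s$ for one of these $u$. By averaging, some $s$ keeps at least the claimed number of words. In each kept word, move $c_j$ to $c_j+f_j(u)\in\mathbb R/p\mathbb Z$.

Two words with the same $u$ are separated by a $G$-coordinate. If $u\ne u'$, choose $j$ where the corresponding points have distance greater than 1. Then $c_j\ne c_j'$, so either the $j$-th $G$-coordinate separates the words, or $c_j,c'_j$ have distance at least $q$. If this distance is at least $q+1$, it exceeds $q$ after the move. If $c'_j=c_j+q$, then $u_j'=u_j+1$, so $f_j(u')>f_j(u)$. Since $p\ge2q+1$, the distance again exceeds $q$ after the move.

Rounding to a fine grid $\frac1L\mathbb Z$ gives an independent set for $x=pL/(qL+1)<\rho$. ∎

*Remark.* Taking $G=\overline{E_\rho}$ and using $\vartheta(E_\rho)\vartheta(\overline{E_\rho})=p$ [L], part (b) shows that the Lovász number is left-continuous at every rational $\rho>2$. This is closely related to the periodic Turán problem [I], and I claim no novelty for it. It shows that the point in Theorem 1 is not $\vartheta$.

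## 3. Reduction of Theorem 1 to two propositions

Fix coprime $p,q$ with $q\ge2$ and $p>2q$, and put $\rho=p/q$. Let $Q=\{0,\dots,q-1\}$. An *arc* is a translate of $Q$ in $\mathbb Z_p$, and a *box* is a product of arcs. We write $x\sim x'$ for "equal or adjacent in $E_\rho^n$". We use two facts.

**(F1)** Cliques of $E_\rho$ have size at most $q$, and those of size $q$ are arcs.

Indeed, a clique containing 0 contains at most one element of each pair $\{a,a-q\}$, $1\le a<q$. Suppose it contains one of each. If it contains $a\ge2$, then it omits $a-1-q$, so it contains $a-1$. Hence it is an arc.

**(F2)** Every nontrivial character $\chi$ of $\mathbb Z_p$ satisfies $0<|\sum_{u\in Q}\chi(u)|<q$. This follows from $\gcd(p,q)=1$ and $q\ge2$.

**Definition.** A *scheme* consists, for infinitely many $n$, of a map $\varphi:\mathbb Z_p^n\to(\mathbb R/p\mathbb Z)^n$ and a colouring $h$ of $\mathbb Z_p^n$ with $e^{o(n)}$ colours, such that
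$$h(x)=h(x')\ \text{ and }\ \|\varphi(x)-\varphi(x')\|_\infty\le q\quad\Longrightarrow\quad x\sim x'.\tag{2}$$

Put $\Phi=\lfloor\varphi\rfloor$, coordinatewise. If $\Phi x\sim\Phi x'$, then $\|\varphi(x)-\varphi(x')\|_\infty<q$. So:

> (∗) Within one colour class, the $\Phi$-preimage of a box is a clique. In particular it has at most $q^n$ elements.

Call a sequence of subsets of $\mathbb Z_p^n$ *dense* if their size is $p^ne^{-o(n)}$.

**Proposition 3.** If a scheme exists, then there is one for which $\Phi$ is injective on each colour class.

**Proposition 4.** Let $T\subseteq\mathbb Z_p^n$ be dense. Let $\zeta:T\to\mathbb Z_p^n$ be injective and preserve $\sim$. For large $n$ there are a coordinate $j$ and points $x^c\in T$, $c\in\mathbb Z_p$, such that:

* $x^c_j=c$;
* outside coordinate $j$, all the $x^c$ lie in one box;
* $\zeta(x^c)\not\sim\zeta(x^{c+q})$ for every $c$.

**Proof of Theorem 1.** First we show that no scheme exists. Otherwise take one from Proposition 3, and let $S$ be its largest colour class. Apply Proposition 4 to $T=\Phi(S)$ and $\zeta=(\Phi|_S)^{-1}$. By (2), the points $\varphi\zeta(x^c)$ and $\varphi\zeta(x^{c+q})$ have distance greater than $q$, and this can happen only in coordinate $j$. So the fractional parts $\ell_c$ of their $j$-th coordinates satisfy $\ell_{c+q}>\ell_c$ for every $c$. Summing over $c$ gives a contradiction.

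Now suppose that all $F\in\mathcal X$ are left-continuous at $\rho$. By Dini's theorem the convergence is uniform in $F$. So for each $k$ there is $x<\rho$ with $F(E_\rho)^k\le2F(E_x)^k$ for all $F$. Duality gives, for large $m$,
$$E_\rho^{km}\le(\overline{K_2}\boxtimes E_x^k)^{m+o(m)}\le\overline{K_{4^m}}\boxtimes E_x^{km}.$$
Place the vertices of $E_x$ at equal spacing on $\mathbb R/p\mathbb Z$. Distinct non-adjacent vertices then have distance at least $p/x>q$. We obtain (2) with $n=km$ and $4^{n/k}$ colours. Letting $k\to\infty$ gives a scheme, a contradiction. The integer case is [P].

To obtain a single $F$, we use [V, Theorems 1.1 and 1.2]. The spectral points are exactly the functions $G\mapsto\max_P2^{f(G,P)}$, with $P$ ranging over distributions on $V(G)$. Here $f$ is any isomorphism-invariant function that is concave in $P$ and satisfies three further conditions, each affine in $f$. Such $f$ satisfy $0\le f\le\log_2|V(G)|$, so they are closed under countable convex combinations. On a vertex-transitive graph, the maximum is attained at the uniform $P$.

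Enumerate the non-integer rationals above 2, and choose $F_m$ with a jump at the $m$-th one. By the above, some $F\in\mathcal X$ equals $\prod_{m\ge1}F_m^{2^{-m}}$ on all circular graphs. Each factor is nondecreasing in $x$, so $F$ has all the jumps. ∎

## 4. Proof of Proposition 3

As in the theory of graph cores, we iterate the map. The iteration produces a kind of noise that the scheme preserves, and preserving that noise prevents loss of information.

We write $H$ for entropy and $I$ for mutual information, in nats. For a function $\mu$ on $\mathbb Z_p$, put $\hat\mu(\chi)=\sum_z\mu(z)\chi(z)$. For a distribution $\mu$, put $D(\mu)=\log p-H(\mu)$, and let $\mu_K$ be the average of its translates by a subgroup $K$.

### 4.1 An extremal scheme

Given a scheme, let $\mathcal F$ be the set of subgroups $K\le\mathbb Z_p$ such that, for all its $n$ and all $x,x'$ of equal colour,
$$x-x'\in K^n\ \Longrightarrow\ \Phi x-\Phi x'\in K^n.$$
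Let $\mathcal B$ be the set of subgroups satisfying the converse implication. Call a scheme *extremal* if it maximises $|\mathcal F|+|\mathcal B|$. We must show that $\{0\}\in\mathcal B$ for an extremal scheme.

Let $\mathcal A$ be the group generated by translations, coordinate permutations and coordinate sign changes. Passing to a subsequence, and each of the following two operations, produces a scheme and removes no subgroup from $\mathcal F$ or $\mathcal B$.

* *Composition.* For $g_1,\dots,g_t\in\mathcal A$, take $\varphi g_t\Phi g_{t-1}\cdots\Phi g_1$. Colour a point by the list of the $t$ colours met along the way. We may let $t\to\infty$ slowly.
* *Restriction.* A dense set $S$ has $e^{o(n)}$ translates covering $\mathbb Z_p^n$, as a random choice shows. Assign to each $x$ one of these translation vectors $v(x)$ with $x-v(x)\in S$. Take the map $\varphi(x-v(x))$ with colour $(v(x),h(x-v(x)))$.

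In particular:

> (†) For an extremal scheme, if the implication defining $K\in\mathcal F$ (or $K\in\mathcal B$) holds on a dense set, then $K\in\mathcal F$ (respectively $K\in\mathcal B$).

### 4.2 A preserved type

The *type* of a pair $(x,x')$ is the law of $\pm(x_i-x'_i)$, for a uniform coordinate and sign. Types classify the $\mathcal A$-orbits of pairs. There are at most $(n+1)^p$ types, and a type $\tau$ contains $e^{nH(\tau)+O(\log n)}$ difference vectors.

**Lemma 5.** There are an extremal scheme and types $\tau_n,\tau_n'$ with a common limit $\tau$ such that:

(a) a uniform pair of type $\tau_n$ has equal colours and a $\Phi$-image of type $\tau_n'$ with probability $e^{-o(n)}$;

(b) $\tau$ is not supported on a coset of any proper $K\in\mathcal F$;

(c) $\tau\ne\tau_K$ for every nonzero $K\in\mathcal B$.

**Proof.** *Kernel estimates.* We use positive definite kernels in the manner of Delsarte and Lovász. Let $X,X'$ be independent and uniform on $\mathbb Z_p^n$. For any scheme and any even real function $\kappa$ on $\mathbb Z_p$, put
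$$\operatorname{wt}(\kappa)=\mathbb E\big[1_{h(X)=h(X')}\,\kappa^{\otimes n}(\Phi X-\Phi X')\big]=\sum_\xi w_\xi\prod_j\frac{\hat\kappa(\xi_j)}p .$$
Here $\xi$ ranges over the characters of $\mathbb Z_p^n$, and
$$w_\xi=\sum_{\text{colours }a}\big|\mathbb E[1_{h(X)=a}\,\xi(\Phi X)]\big|^2\ge0 .$$
The trivial character has $w_\xi\ge e^{-o(n)}$.

Let $k(z)=|Q\cap(Q+z)|/q$. By (F2), $0<\hat k(\chi)<q=\hat k(1)$ for $\chi\ne1$. The number of boxes containing both $y$ and $y'$ is $q^nk^{\otimes n}(y-y')$. So (∗) gives $\operatorname{wt}(k)\le(q/p)^n$.

Put $b=\min_\chi\hat k(\chi)/(2q)>0$. There are $s,c>0$ such that, for all cliques $C$ of $E_\rho$ and all $\chi$,
$$\sum_{u,v\in C}e^{s(b-\operatorname{Re}\chi(u-v))}\le q^2e^{-c}.$$
For an arc, the derivative at $s=0$ is negative. For any other clique, the value at $s=0$ is at most $(q-1)^2$.

Every clique of $E_\rho^n$ lies in a product of cliques. So for a type $\tau$ with $\hat\tau(\chi)\le b$ for some $\chi$, it contains at most $q^{2n}e^{-cn}$ pairs of type $\tau$. Summing over the $p^n$ boxes and the colours, pairs $(X,X')$ of such a type contribute at most
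$$(q/p)^ne^{-cn+o(n)}\tag{3}$$
to $\operatorname{wt}(k)$. This uses only (∗), so it also holds for the identity map.

Choose $0<\delta<\min(1,\min\hat k)$ with $q-\delta>qe^{-c}$. Put
$$\kappa=k-\delta1_{\{0\}},\qquad\kappa'=\kappa-\varepsilon1_{\{1,-1\}}.$$
For sufficiently small $\varepsilon>0$ we have $0\le\kappa'\le\kappa\le k\le1$ and $\hat\kappa\ge0$. We also have $0\le\hat\kappa'\le\frac{q-\delta-2\varepsilon}{q}\hat k$, because $\hat k(\chi)<q$ for $\chi\ne1$. Hence
$$\operatorname{wt}(\kappa)\ge\Big(\frac{q-\delta}p\Big)^ne^{-o(n)},\qquad\operatorname{wt}(\kappa')\le\Big(\frac{q-\delta-2\varepsilon}p\Big)^n.\tag{4}$$

*Iteration.* Start with an extremal scheme. Let $m\to\infty$ so slowly that $r=m^2$ compositions are allowed and $r\log n=o(n)$. For $0\le t\le r$, put $\Psi_t=\Phi g_t\cdots\Phi g_1$, with independent uniform $g_i\in\mathcal A$. Let $\tau^{(t)}$ be the type of $(\Psi_tX,\Psi_tX')$, and kill the pair as soon as its colours differ. This is a time-homogeneous Markov chain on types, with killing.

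Give a surviving pair the weight $\kappa^{\otimes n}(\Psi_rX-\Psi_rX')$. The expected weight is at least the first bound in (4).

Fix a small $\eta>0$. Call a type $\tau$ *bad* if

1. it gives mass greater than $1-\eta$ to a coset of a proper $K\in\mathcal F$, or
2. $\|\tau-\tau_K\|_1<\eta$ for a nonzero $K\in\mathcal B$.

We bound the weight of pairs that are bad at a given time $t$. Below, $\omega(\eta)\to0$ as $\eta\to0$.

*Case 1.* Fix the $g_i$. Partition $\mathbb Z_p^n$ into classes according to the full colour list and $\Psi_tx\bmod K$. The heavy coset equals its own negative, because $\tau$ is symmetric and $\eta<1/2$. So $\Psi_tX-\Psi_tX'\bmod K$ is constant on all but $\eta n$ coordinates. Bad surviving pairs therefore join each class to at most $e^{\omega(\eta)n+o(n)}$ classes.

The form
$$\langle A,B\rangle=p^{-2n}\sum_{x\in A,\,x'\in B}\kappa^{\otimes n}(\Psi_rx-\Psi_rx')$$
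is positive semidefinite, so $2\langle A,B\rangle\le\langle A,A\rangle+\langle B,B\rangle$. Thus the weight in question is at most $e^{\omega(\eta)n+o(n)}\sum_A\langle A,A\rangle$.

Since $K\in\mathcal F$, the map $\Psi_r\bmod K$ is constant on each class. Since $\pm1\notin K$, we have $\kappa=\kappa'$ on $K$. So $\sum_A\langle A,A\rangle$ is at most the second bound in (4).

*Case 2.* Since $K\in\mathcal B$, the colour list and $\Psi_tX'\bmod K$ determine $X'\bmod K$. Counting difference vectors modulo $K$ gives
$$\mathbb P(\text{alive at }t,\ \tau^{(t)}=\tau)\le e^{-nD(\tau_K)+o(n)}\le e^{\omega(\eta)n+o(n)}\,\mathbb P(\tau^{(0)}=\tau).$$
A character nontrivial on $K$ has $|\hat\tau(\chi)|<\eta\le b$. Use the Markov property and apply (3) to the remaining $r-t$ steps. The weight is at most $(q/p)^ne^{(\omega(\eta)-c)n+o(n)}$.

For small $\eta$, both bounds are exponentially smaller than the total weight. This remains true after summing over times, types and subgroups. There are $e^{o(n)}$ paths of types, and weights are at most 1. So some surviving path without bad types has probability at least $e^{-O(n)}$.

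Split this path into $m$ blocks of $m$ steps. In some block, the transition probabilities have product at least $e^{-O(n/m)}=e^{-o(n)}$. By the pigeonhole principle, the types at two times in that block are at distance $o(1)$. Compose the steps between these times, and fix their $g_i$ by averaging. Finally, pass to a subsequence on which the types converge. Badness is an open condition, so the limit is not bad. ∎

### 4.3 A reversible chain

Use the scheme from Lemma 5. Let $(X_0,X_1)$ be uniform on the pairs that succeed in (a). This set of pairs is symmetric. Extend $(X_0,X_1)$ to a stationary reversible Markov chain $X_0,X_1,\dots$, and put $Y_t=\Phi X_t$. The colour is constant along the chain. Counting gives
$$\max_x\mathbb P(X_0=x)\le p^{-n}e^{o(n)},\qquad H(X_1\mid X_0)=nH(\tau)+o(n).\tag{5}$$

We will use the following consequence.

> (‡) If $H(f(X_0)\mid g(X_0))=o(n)$, then $g$ determines $f$ on a dense set.

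Indeed, by Jensen's inequality the most likely value of $f$ given $g$ is correct with probability at least $e^{-o(n)}$. By (5), the set where it is correct is dense.

Fix an even $L$ and let $\psi=\tau^{*L}$. We always let $n\to\infty$ first. The symbol $\epsilon_L$ denotes bounds that are independent of $n$ and tend to 0 as $L\to\infty$.

Let $\Delta_i$ be the list of the first $L$ increments of the chain in coordinate $i$. For uniform $i$, each increment has law $\tau_n$. By (5) and the chain rule,
$$H(\Delta_i\mid i,X_0,\Delta_{<i})=LH(\tau)+o(1).$$
Pinsker's inequality now gives:

> (6) Given $(i,X_0,\Delta_{<i})$, the law of $\Delta_i$ is on average $o(1)$-close to $\tau^{\otimes L}$.

In particular, by the chain rule,
$$I(X_0;X_L)=nD(\psi)+o(n).\tag{7}$$

**Claim.** $|\hat\tau(\chi)|<1$ for every $\chi\ne1$.

Let $K$ be generated by the differences of elements of $\operatorname{supp}\tau$. For even $L$, the law $\psi$ is supported on $K$, and it tends to the uniform law on $K$ as $L\to\infty$. Both $\tau_n$ and $\tau_n'$ tend to $\tau$. So $X_L\equiv X_0$ and $Y_L\equiv Y_0\pmod K$ in all but $o(n)$ coordinates. By (7),
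$$H(X_0\bmod K,\ Y_0\bmod K)\le I(X_0;X_L)+o(n)\le n\big(\log[\mathbb Z_p:K]+\epsilon_L\big)+o(n).$$
By (5), $H(X_0\bmod K)=n\log[\mathbb Z_p:K]-o(n)$. Hence $H(Y_0\bmod K\mid X_0\bmod K)=o(n)$. Now (‡) and (†) give $K\in\mathcal F$. Lemma 5(b) forces $K=\mathbb Z_p$, which proves the claim.

Thus $\psi$ tends to the uniform law on $\mathbb Z_p$ as $L\to\infty$.

### 4.4 No information is lost

The set $\mathcal B$ contains $\mathbb Z_p$. Let $K$ be a minimal member of $\mathcal B$, and suppose $K\ne\{0\}$. Put
$$\lambda=\max\{|\hat\tau(\chi)|:\chi\text{ nontrivial on }K\}.$$
By Lemma 5(c) and the claim, $0<\lambda<1$. Let $\Gamma$ be the set of characters attaining this maximum, and put
$$K'=K\cap\bigcap_{\chi\in\Gamma}\ker\chi\subsetneq K,\qquad V=(Y_0\bmod K',\ h(X_0)).$$
We compare two estimates for $I(V;X_L)$.

*Lower bound.* Let $\nu$ be the law of $Y_{L,j}-Y_{0,j}$ for uniform $j$. Apply the spectral theorem for the reversible chain to the functions $\chi(\Phi(x)_j)$. Since $L$ is even, Jensen's inequality gives $\hat\nu(\chi)\ge\hat\tau_n'(\chi)^L$.

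We also have $\nu_K=\psi_K+o(1)$. To see this, note that the colour and the path of $Y$ modulo $K$ determine the path of $X$ modulo $K$. By (5) and (6), the first $L$ increments of $Y$ modulo $K$ therefore have total entropy at least $nLH(\tau\bmod K)-o(n)$. In a uniform coordinate, each increment has limiting law $\tau\bmod K$. Subadditivity forces these $L$ increments to be asymptotically independent.

Consider the real, $K'$-periodic function
$$g=\log(p\psi_K)+\lambda^L\sum_{\chi\in\Gamma}\chi .$$
The two properties of $\nu$ give $\mathbb E_\nu g\ge D(\psi_K)+|\Gamma|\lambda^{2L}-o(1)$. The characters in $\Gamma$ have mean zero on each coset of $K$, so Taylor expansion gives
$$\log\Big(\frac1p\sum_ze^{g(z)}\Big)\le\big(\tfrac12|\Gamma|+\epsilon_L\big)\lambda^{2L}.$$

By (F2), convolution with $1_Q$ is invertible. Since $e^g\to1$ as $L\to\infty$, for large $L$ we can write $e^g=\beta*1_Q$ with $\beta\ge0$. By (∗) and (5), $Y_0$ lies in any given box with probability at most $(q/p)^ne^{o(n)}$. So for an independent copy $Y'$ of $Y_0$,
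$$\mathbb E\exp\sum_jg(Y'_j-Y_{0,j})\le\Big(\frac1p\sum_ze^{g(z)}\Big)^ne^{o(n)}.$$
Apply the variational inequality $\mathrm{KL}(P\|P')\ge\mathbb E_PG-\log\mathbb E_{P'}e^G$ to the joint law of $(Y_0\bmod K',Y_L)$ and the product of its marginals. We obtain
$$\tfrac1nI(V;X_L)\ge D(\psi_K)+\big(\tfrac12|\Gamma|-\epsilon_L\big)\lambda^{2L}-o(1).\tag{8}$$

*Upper bound.* Let $a$ be the conditional law of $X_{0,i}$ given $(i,V,X_{L,<i})$, for uniform $i$. It is supported on a coset of $K$, because $K\in\mathcal B$. The chain rule and (6) give
$$\tfrac1nI(V;X_L)\le\mathbb E\,D(a*\psi)+o(1).$$
The $K$-average of $a*\psi$ is $a*\psi_K$, which is a translate of $\psi_K$. Therefore
$$D(a*\psi)=D(\psi_K)+\mathrm{KL}(a*\psi\,\|\,a*\psi_K).$$
Both laws are $\epsilon_L$-close to uniform. By Taylor expansion and Parseval's identity, the last term is at most
$$(\tfrac12+\epsilon_L)\sum_{\chi\text{ nontrivial on }K}|\hat a(\chi)|^2\hat\tau(\chi)^{2L}\le\Big(\tfrac12\sum_{\chi\in\Gamma}|\hat a(\chi)|^2+\epsilon_L\Big)\lambda^{2L}.$$

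*Comparison.* With (8), this yields
$$\mathbb E\sum_{\chi\in\Gamma}\big(1-|\hat a(\chi)|^2\big)\le\epsilon_L+o(1).$$
A law on a $K$-coset with $|\hat a(\chi)|=1$ for all $\chi\in\Gamma$ is supported on a $K'$-coset. By compactness, $\mathbb E\,H(a\bmod K')\le\epsilon_L+o(1)$. Using (7),
$$H(X_0\bmod K'\mid V)\le H(X_0\bmod K'\mid V,X_L)+I(X_0;X_L)\le\epsilon_Ln+o(n).$$
The left side does not depend on $L$, so it is $o(n)$. By (‡) and (†), $K'\in\mathcal B$. This contradicts the minimality of $K$. ∎

## 5. Proof of Proposition 4

The idea is that $\zeta$ acts locally like a signed permutation of coordinates.

Let $X$ be uniform on $T$, and let $N$ be independent and uniform on $Q^n$. Put $W=X-N$ and $Z=\zeta(X)$. Write $T_w=T\cap(w+Q^n)$. The probability of $W=w$ is proportional to $|T_w|$, and given $W=w$, the point $X$ is uniform on $T_w$. Random indices $i,j$ are uniform and independent of everything else.

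**Step 1: boxes go to boxes.** We have
$$H(X\mid W)=H(X)+H(N)-H(W)\ge n\log q-o(n).$$
Given $W=w$, the variable $X_j$ lies in $w_j+Q$, and $Z_i$ lies in a clique.

Let $d_j(w)$ be the total variation distance from the conditional law of $X_j$ to the uniform law on $w_j+Q$. Let $d'_i(w)$ be the least distance from the conditional law of $Z_i$ to the uniform law on an arc, and let $U_i(w)+Q$ be a nearest arc. Subadditivity, injectivity of $\zeta$ and (F1) give
$$\mathbb E\,d_j(W)=o(1),\qquad\mathbb E\,d'_i(W)=o(1).\tag{9}$$

Put $U=U(W)$ and $M=Z-U$. Thus $M=M(X,N)$ is a function of $(X,N)$. For random $i$, the law of $M_i$ tends to the uniform law on $Q$.

**Step 2: $U$ almost determines $W$.** We have $H(X\mid U)\le H(M)\le n\log q+o(n)$, so $I(X;W\mid U)=o(n)$.

Fix $m$, and take $m$ conditionally independent samples of $X$ given $W$. Together they have information $o(n)$ about $W$ given $U$. By (9), their $j$-th coordinates fill the arc $W_j+Q$ with probability at least $1-q(1-1/q)^m-o(1)$. In that case they determine $W_j$. Fano's inequality, followed by $m\to\infty$, gives $H(W\mid U)=o(n)$. Therefore
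$$H(M\mid X)=H(U\mid X)\ge H(W\mid X)-o(n)=n\log q-o(n).\tag{10}$$
By subadditivity, $M_i$ is asymptotically independent of $(i,X)$. So for all but an $o(1)$ fraction of pairs $(x,i)$, the law of $M_i(x,N)$ is $o(1)$-close to uniform on $Q$.

**Step 3: small noise is preserved.** Fix $0<s<1/4$. Obtain $N'$ from $N$ by moving each coordinate independently, with probability $s$ to each of its neighbours in the path $Q$. Then $N'$ is uniform. Define $W',U',M'$ from $(X,N')$.

Let $J=N_1-N_1'$. Since $W'-W=N-N'$ and $H(W\mid N,N')=H(X)$,
$$H(W,W')=n\log p+nH(J)+o(n),\qquad H(X\mid W,W')=nH(N_1\mid J)+o(n).$$
On the other hand, $M-M'=U'-U$ is determined by $(W,W')$. By Step 2 and subadditivity, for random $i$,
$$H(W,W')\le n\log p+nH(M_i-M_i')+o(n),\qquad H(X\mid W,W')\le nH(M_i\mid M_i-M'_i).$$
So every subsequential limit $(A,A')$ of $(M_i,M_i')$ is an exchangeable pair in $Q^2$ with
$$H(A-A')\ge H(J),\qquad H(A\mid A-A')\ge H(N_1\mid J).\tag{11}$$

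We analyse (11) as $s\to0$. Put
$$a=\mathbb P(J\ne0)=\frac{2s(q-1)}q,\qquad b=\mathbb P(A\ne A'),\qquad c_d=\log\frac q{q-|d|}.$$
Given $A-A'=d$, the variable $A$ has $q-|d|$ possible values. Let $k_d\ge0$ be its divergence from the uniform law on them. The second inequality in (11) reads
$$\sum_d\mathbb P(A-A'=d)(c_d+k_d)\le ac_1+O(s^2).$$
Hence $b\le a+O(s^2)$. The first inequality gives $b\log(1/b)+O(b)\ge a\log(1/a)$, so $b=a+o(s)$. Subtracting $bc_1$, we get
$$\sum_{d\ne0}\mathbb P(A-A'=d)(c_d-c_1+k_d)=o(s).$$
Thus steps of size at least 2 have probability $o(s)$, and $k_{\pm1}\to0$. By exchangeability,
$$\mathbb P(A=u,A'=v)=\mathbb P(N_1=u,N_1'=v)+o(s)\qquad(u\ne v).\tag{12}$$

**Step 4: each $M_i$ copies one coordinate of $N$.** This is an argument of Friedgut–Kalai–Naor type [FKN].

The walk of Step 3 has eigenfunctions $\cos(\pi l(u+\frac12)/q)$ for $0\le l<q$. Its eigenvalues are $1-s\gamma_l$, where $\gamma_l=2-2\cos(\pi l/q)$. Let $f$ be the eigenfunction with $l=1$, extended by 0 outside $Q$. It is injective on $Q$, and $f(q-1-u)=-f(u)$. The variable $\xi=f(N_1)$ has mean 0 and variance $1/2$.

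For fixed $(x,i)$, decompose $G=f(M_i(x,N))$ orthogonally as
$$G=\mathbb EG+\Lambda+R,\qquad\Lambda=\sum_ja_jf(N_j).$$
The product eigenfunctions occurring in $R$ have eigenvalue at most $1-\frac32s\gamma_1$. Therefore
$$\tfrac12\mathbb E\big(G(N)-G(N')\big)^2\ge s\gamma_1\big(\operatorname{Var}G+\tfrac12\|R\|_2^2\big).$$
Average over $(x,i)$ and let $n\to\infty$. By (12), the left side is at most $s\gamma_1/2+o(s)$. By Step 2, the average variance tends to $1/2$. Since $R$ does not depend on $s$, the average of $\|R\|_2^2$ tends to 0.

So for all but an $o(1)$ fraction of $(x,i)$, we have $\|G-\Lambda\|_2=o(1)$ and $\sum a_j^2=1+o(1)$, and $\Lambda$ tends in law to $\xi$. Hoeffding's inequality then gives $\mathbb E\Lambda^4\to\mathbb E\xi^4$. Now
$$\mathbb E\Lambda^4=\tfrac34\Big(\sum a_j^2\Big)^2+\big(\mathbb E\xi^4-\tfrac34\big)\sum a_j^4,\qquad\mathbb E\xi^4\le\tfrac12 .$$
Hence $\sum a_j^4\to1$, and some $a_j$ is $\pm1+o(1)$. For this $j$,
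$$\mathbb P_N\big(M_i(x,N)=\iota(N_j)\big)=1-o(1),\tag{13}$$
where $\iota$ is the identity or the reflection of $Q$.

Let $J_x$ be the set of indices $j$ obtained for a given $x$. By Fano's inequality, $H(M\mid X)\le\mathbb E|J_X|\log q+o(n)$. So (10) gives $\mathbb E|J_X|=n-o(n)$. For each $j\in J_x$, choose an index $i(x,j)$ that produced it. The map $j\mapsto i(x,j)$ is injective.

**Step 5: a complete good line.** Put $\theta=1/(12q)$. Call $(w,j)$ *good* if, with $w'=w+e_j$,

* $T_w$ and $T_{w'}$ are nonempty, and $d_j(w),d_j(w')\le\theta$;
* for some $i$, we have $d_i'(w),d_i'(w')\le\theta$ and $U_i(w')-U_i(w)=\pm1$.

By (9), (13) and the injectivity just noted, the following event has probability $1-o(1)$. We have $j\in J_X$, and for $i=i(X,j)$,
$$M_i(X,N)=\iota(N_j),\qquad d_j(X-N)\le\theta,\qquad d_i'(X-N)\le\theta .$$
Since $N$ is uniform, the probability that $N_j\ge1$ and this event fails at $N-e_j$ is also $o(1)$. If it holds at both $N$ and $N-e_j$, then $(W,j)$ is good.

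Whenever $d_j(W)\le\theta$, the conditional probability of $N_j\ge1$ given $(W,j)$ is at least $1/4$. Hence $(W,j)$ is good with probability $1-o(1)$.

If $(w,j)$ is good, then $T_w\cap T_{w'}$ contains at least a quarter of each of the two sets. So their sizes are within a factor 4. Consider a line $w+\mathbb Z_pe_j$ that contains a point which is not good. Start at a most probable point of the line, and walk forward to the first point that is not good. That point carries at least a fraction $4^{-p}/p$ of the line's probability. Therefore, for large $n$, some line consists entirely of good points.

Fix this line and its direction $j$. Let $A_c$ be the set of $x\in T$ with $x_j=c$ whose other coordinates lie in the box fixed by the line. For the point $w$ of the line with $w_j=c$, we have $T_w\setminus T_{w'}=A_c$ and $T_{w'}\setminus T_w=A_{c+q}$.

Take $i$ as in the definition of good. Let $v$ be the element lying in $U_i(w)+Q$ but not in $U_i(w')+Q$, and define $v'$ symmetrically. Then $v'-v=\pm q$.

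At least $(1/q-\theta)|T_w|$ points of $T_w$ have $\zeta(x)_i=v$. At most $\theta|T_{w'}|\le4\theta|T_w|$ of them lie in $T_{w'}$. Also $|A_c|\le(1/q+\theta)|T_w|$. So $A_c$ is nonempty, and at least $7/13$ of its points have $\zeta(x)_i=v$. Symmetrically, at least $7/13$ of the points of $A_{c+q}$ have $\zeta(x)_i=v'$.

Thus each $A_c$ contains two strict majorities, one from the step $c\to c+q$ and one from the step $c-q\to c$. Choose $x^c$ in their intersection. Then $\zeta(x^c)$ and $\zeta(x^{c+q})$ differ by $\pm q$ in some coordinate, for every $c$. ∎

## References

[BBZ] D. de Boer, P. Buys, J. Zuiddam, *The asymptotic spectrum distance, graph limits, and the Shannon capacity*, arXiv:2404.16763.

[BPZ] P. Buys, S. Polak, J. Zuiddam, *A group-theoretic approach to Shannon capacity of graphs and a limit theorem from lattice packings*, arXiv:2506.14654.

[FKN] E. Friedgut, G. Kalai, A. Naor, *Boolean functions whose Fourier transform is concentrated on the first two levels*, Adv. in Appl. Math. 29 (2002).

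[HN] P. Hell, J. Nešetřil, *Graphs and Homomorphisms*, Oxford University Press, 2004.

[I] V. I. Ivanov, *On the Turán and Delsarte problems for periodic positive definite functions*, Math. Notes 80 (2006), 875–880.

[L] L. Lovász, *On the Shannon capacity of a graph*, IEEE Trans. Inform. Theory 25 (1979), 1–7.

[P] S. C. Polak, *New Methods in Coding Theory: Error-Correcting Codes and the Shannon Capacity*, PhD thesis, University of Amsterdam, 2019, arXiv:2005.02945. Chapter 9 is joint work with A. Schrijver.

[V] P. Vrana, *Probabilistic refinement of the asymptotic spectrum of graphs*, arXiv:1903.01857.

[Z] J. Zuiddam, *The asymptotic spectrum of graphs and the Shannon capacity*, arXiv:1807.00169.
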